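\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}{|\cdot|}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Res}{Res}

\title[Poles of the Heisenberg Eisenstein Series on $Spin_8$]
{The Poles of the Heisenberg Eisenstein Series on Quasi-Split Forms of $Spin_8$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

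\begin{document}

\begin{abstract}
In \cite{Seg18}, Segal found the poles in the right half-plane of the
Eisenstein series induced from a character of the Heisenberg parabolic
subgroup of a quasi-split $Spin_8$, and decided which residues are
square-integrable. We give a short unconditional proof of his theorem, for
all forms of the group, all characters of finite order and all sections.
The only local representation theory used is that of $SL_2$. The difficult
cancellation, at $s=\frac12$, follows from the fact that a function on a
plane is determined by its integrals along lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Rankin--Selberg integrals of \cite{GS15} and \cite{Seg17} pair a cusp
form on $G_2$ with a degenerate Eisenstein series on a quasi-split form of
$Spin_8$. The poles of this series, which control those of the standard
$L$-function of $G_2$, were determined by Segal \cite{Seg18}. The purpose of
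this note is to give a short proof of his theorem.

To state it, let $F$ be a number field with adele ring $\A$, and write an
\'etale cubic $F$-algebra as a product of fields,
$E=E_1\times\dots\times E_r$. Thus $r=3$ when $E$ is split, $r=2$ when
$E=F\times K$ with $K$ a quadratic field extension, and $r=1$ when $E$ is a
field. Let $H$ be the corresponding quasi-split form of $Spin_8$. A Hecke
character $\chi$ of finite order gives an Eisenstein series
$\cE(\chi,f_s,g)$ on $H(\A)$, induced from the Heisenberg parabolic subgroup
(see Section~\ref{ss:series}). Put $d(\eta)=1$ if the character $\eta$ is
trivial and $d(\eta)=0$ otherwise, and let
\[
\chi_j=\chi\circ\Nm_{E_j/F},\qquad e=d(\chi_1)+\dots+d(\chi_r).
\]

\begin{Thm}\label{main}
In the half-plane $\Real(s)\ge0$ the series $\cE(\chi,f_s,g)$ is holomorphic
away from $\frac12,\frac32,\frac52$. Its orders at these points are exactly
\[
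d(\chi^2)\ \text{ at } s=\tfrac12,\qquad
e-d(\chi)\ \text{ at } s=\tfrac32,\qquad
d(\chi)\ \text{ at } s=\tfrac52 .
\]
If $\chi$ is everywhere unramified, the spherical section attains these
orders. The residual representation at a pole fails to be square-integrable
precisely in the following cases:
\begin{itemize}
\item $s=\frac12$, $E=F\times F\times F$ and $\chi=1$;
\item $s=\frac12$, $E=F\times K$ and $\chi\in\{1,\chi_K\}$;
\item $s=\frac32$, $E=F\times K$ and $\chi=1$.
\end{itemize}
\end{Thm}

Here $\chi_K$, and $\chi_E$ below, are the characters given by class field
theory. Written out, the orders are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $s=\frac12$ & \multicolumn{2}{c|}{$s=\frac32$} & $s=\frac52$\\ \cline{2-5}
 & $\chi^2=1$ & $\chi=1$ & $\chi\ne1$ & $\chi=1$\\ \hline
$E=F\times F\times F$ & 1 & 2 & 0 & 1\\ \hline
$E=F\times K$ & 1 & 1 & 1 if $\chi=\chi_K$ & 1\\ \hline
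$E$ a Galois field & 1 & 0 & 1 if $\chi=\chi_E^{\pm1}$ & 1\\ \hline
$E$ a non-Galois field & 1 & 0 & 0 & 1\\ \hline
\end{tabular}
\end{center}

This is \cite[Theorem 4.1]{Seg18}; we refer throughout to the arXiv text of
2016. The proof there treats ten cases and quotes \cite{GGJ02} for the
remaining ones at $s=\frac32$. At $s=\frac12$ it uses explicit Laurent
expansions, Jacquet module computations, and the cyclicity of the spherical
vector in certain local degenerate principal series. Cyclicity is a theorem
of Gan and Savin at the finite places, and is a hypothesis at the Archimedean
ones. The result is restated without that hypothesis in
\cite[Theorem 3.1]{Seg19}, where the residual representations are studied,
with the help of the \texttt{atlas} software at the Archimedean places. For
split groups, the trivial character and the spherical section, Hegde
\cite{Heg24} obtains the orders uniformly from the zeros and poles of the
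Borel Eisenstein series. His theorem does not cover other sections,
characters or forms.

Like Segal, we study the constant term along the Borel subgroup. We record it
for all $E$ and $\chi$ in one table with six rows. The identity
$\cM(0)=-1$ for $SL_2$ (see \cite{KS88,Ike92}) accounts for every
cancellation except at one real exponent $\mu$, at $s=\frac12$. This is where
the poles in \cite{Seg18} cancel in groups of three and five. We do not
compute this cancellation. If it failed, the leading Laurent coefficient
would be an automorphic form with no real exponent other than $\mu$. Such a
form would produce a non-zero function on a plane over a local field whose
line integrals all vanish, and that is impossible. This argument replaces
both cyclicity and the Laurent identities. The Jacquet module computations
are replaced by conjugating a section by the torus of the adjoint group.

The ingredients are classical. Injectivity of the line transform goes back to
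Funk \cite{Fun13} and Radon \cite{Rad17}. The global step in
Section~\ref{ss:global} is an adelic form of Hecke's linear relation among
the constant terms of a modular form of weight two. The use of the adjoint
group is familiar from the comparison of $SL_2$ with $GL_2$ in \cite{LL79}.

\section{Notation and Conventions}

\subsection{The Group and Its Torus}

Fix a Chevalley--Steinberg system for $H$, with Borel subgroup $B=TN$ and
relative Weyl group $W$. The relative simple roots are $\beta$, which comes
from the central node of $D_4$, and $\alpha_1,\dots,\alpha_r$. They give
embeddings
\[
\iota_\beta:SL_2\to H,\qquad \iota_j:\Res_{E_j/F}SL_2\to H,
\]
with coroots $\beta^\vee,\alpha_j^\vee$ and reflections $b,a_j$. We view
$\alpha_j$ as a map $T(\A)\to\A_{E_j}^\times$. The $a_j$ commute. We write
$a_J=\prod_{j\in J}a_j$ for $J\subset\{1,\dots,r\}$, and $a=a_1\cdots a_r$.
Let $\bK$ be the maximal compact subgroup of $H(\A)$ attached to the system.
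It contains the images of the standard maximal compact subgroups of these
copies of $SL_2$, and $H(\A)=B(\A)\bK$.

A character $\nu$ of $T(\A)$ is determined by $\nu_0=\nu\circ\beta^\vee$ and
the $\nu_j=\nu\circ\alpha_j^\vee$. We have
$b\nu=\nu\cdot(\nu_0\circ\beta)^{-1}$ and
$a_j\nu=\nu\cdot(\nu_j\circ\alpha_j)^{-1}$, that is,
\begin{equation}\label{refl}
b:\ \nu_0\mapsto\nu_0^{-1},\ \ \nu_j\mapsto\nu_j\cdot(\nu_0\circ\Nm_{E_j/F});
\qquad
a_j:\ \nu_j\mapsto\nu_j^{-1},\ \ \nu_0\mapsto\nu_0\cdot\nu_j|_{\A^\times}.
\end{equation}
The map $\beta:T(\A)\to\A^\times$ is onto, since it sends
$\beta^\vee(u^2)\prod_j\alpha_j^\vee(u)$ to $u$. Hence
\begin{equation}\label{fixed}
b\nu=\nu\iff\nu_0=1 .
\end{equation}
We write $\Real\nu=(x_1,\dots,x_r;y)$ if
$|\nu|=|\beta|^y\prod_j|\alpha_j|_{E_j}^{x_j}$. In these coordinates $a_j$
replaces $x_j$ by $y-x_j$, and $b$ replaces $y$ by $\sum_j[E_j:F]x_j-y$. We
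call $\nu$ \emph{negative} if all these coordinates are negative.

\subsection{The Eisenstein Series}\label{ss:series}

The Heisenberg parabolic subgroup is $P=MU$, where
$M=\Res_{E/F}SL_2\rtimes\beta^\vee(\mathbb G_m)$. The highest root $\theta$
extends to the character $\det_M$ of $P$, and $\theta(\beta^\vee(u))=u$. Let
$I(\chi,s)=\bigotimes'_v I_v(\chi_v,s)$ be the space of smooth $\bK$-finite
functions on $H(\A)$ such that
\[
f(pg)=\chi(\theta(p))\,|\theta(p)|^{s+\frac52}f(g),\qquad p\in P(\A).
\]
It lies in the normalized principal series $I_B(\chi_s)$, where $\chi_s$ has
components $\nu_0=\chi\nrm^{s+3/2}$ and $\nu_j=\nrm^{-1}$. For a holomorphic
section $f_s$, the series
$\cE(\chi,f_s,g)=\sum_{\gamma\in P(F)\backslash H(F)}f_s(\gamma g)$ continues
meromorphically to $\C$.

The word \emph{order} always means order of pole. The order $n$ of $\cE$ at
$s_0$ is the maximum over $f_s$ and $g$, and the \emph{residual
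representation} consists of the coefficients of $(s-s_0)^{-n}$. Neither
changes if only standard sections are allowed, since a holomorphic section is
a finite combination of standard ones with holomorphic coefficients.

The constant term $\varphi_B$ of an automorphic form $\varphi$ is a finite
sum of generalized eigenfunctions for left translation by $T(\A)$. Writing
the eigencharacters as $\delta_B^{1/2}\nu$, we call the $\nu$ that occur the
\emph{exponents} of $\varphi$. The Laurent coefficients of $\cE$ have
cuspidal support on $B$, because a character of $M$ has cuspidal support on
$B\cap M$. For a form $\varphi$ with this cuspidal support, $\varphi=0$ if
and only if $\varphi_B=0$, and $\varphi$ is square-integrable if and only if
all its exponents are negative \cite[I.3.4, I.4.11]{MW95}.

\section{Intertwining Operators and the Constant Term}

\subsection{Rank-One Facts}

Let $L$ be a number field with discriminant $D_L$, and let $\eta$ be a Hecke
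character of $L$ of finite order. Consider the normalized principal series of
$SL_2(\A_L)$ induced from $\operatorname{diag}(u,u^{-1})\mapsto\eta(u)|u|^z$.
We call $\eta\nrm^z$ its \emph{parameter}. With $v$ running over all places
of $L$, put
\[
\Lambda_L(z,\eta)=|D_L|^{z/2}\prod_v\mathcal L(z,\eta_v),\qquad
c_L(z,\eta)=\frac{\Lambda_L(z,\eta)}{\Lambda_L(z+1,\eta)} .
\]
The standard intertwining operator factors as
\[
\cM(z,\eta)=c_L(z,\eta)\bigotimes_v\cN_v(z,\eta_v),\qquad
\cN_v(z,\eta_v)=\frac{\mathcal L(z+1,\eta_v)}{\mathcal L(z,\eta_v)}\,\cM_v(z,\eta_v).
\]
Here $L\backslash\A_L$ and the local rings of integers have volume one, and
we use Lebesgue measure on $\R$ and twice Lebesgue measure on $\C$. We need
the following standard facts. For the local ones see
\cite{Win78,Sha80,Kna01}.

\begin{itemize}
\item[(R1)] The integral $\cM_v$ converges absolutely for $\Real z>0$, and
$\mathcal L(z,\eta_v)^{-1}\cM_v$ is entire and nowhere zero. So $\cN_v$ has
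at most simple poles, located at the poles of $\mathcal L(z+1,\eta_v)$. It
takes the normalized spherical section to the normalized spherical section.

\item[(R2)] The local principal series is irreducible for $z=0$, $\eta_v=1$,
and for $z=1$, $\eta_v\ne1$. Hence $\cN_v(0,1)$ is the identity, and
$\cN_v(1,\eta_v)$ is injective if $\eta_v\neq1$. The image of $\cN_v(1,1)$
consists of the constant functions.

\item[(R3)] The zeros of $\Lambda_L(z,\eta)$ lie in $0<\Real z<1$. Its only
poles are simple ones at $z=0,1$ when $\eta=1$. Thus $c_L(z,\eta)$ has order
$d(\eta)$ at $z=1$, order $-d(\eta)$ at $z=-1$, and order $0$ at all other
integers. From $\Lambda_L(z,1)=\Lambda_L(1-z,1)$ and (R2) we get
\begin{equation}\label{minus}
c_L(0,1)=-1,\qquad \cM(0,1)=-\mathrm{Id}.
\end{equation}
If $\eta\ne1$ is quadratic and everywhere unramified, with class field $L'$,
then $\Lambda_L(z,\eta)=\Lambda_{L'}(z,1)/\Lambda_L(z,1)$, and so
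$c_L(0,\eta)=1$.

\item[(R4)] If all exponents of a smooth automorphic form on $SL_2(\A_L)$
have negative real part, then its constant term is a constant function.
Indeed, the form is square-integrable, and the discrete spectrum of $SL_2$
consists of cusp forms and constants.
\end{itemize}

\subsection{The Constant Term}

Let $\cM(w):I_B(\nu)\to I_B(w\nu)$ be the standard operator, given by
integrating $f(w^{-1}ng)$ over $(N\cap wN^-w^{-1})(\A)$. It is the composite
of the operators attached to the letters of a reduced word. The operators
$\cM(b)$ and $\cM(a_j)$ are rank-one operators with parameters $\nu_0$ and
$\nu_j$, applied to $x\mapsto f(\iota_\beta(x)g)$ and
$x\mapsto f(\iota_j(x)g)$. On $I(\chi,s)$ we therefore have
$\cM(w)=c(w,s)\bigotimes_v\cN_v(w)$, where $c(w,s)$ is a product of factors
$c_L$. The Bruhat decomposition gives
\begin{equation}\label{CT}
\cE(\chi,f_s,\cdot)_B=\sum_{w\in W^P}\cM(w)f_s,\qquad
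W^P=\{w\in W: w\alpha_j>0\text{ for all }j\}.
\end{equation}

From now on $i$ denotes an index with $E_i=F$, and $i'$ is the set of the
other indices. Reading words from right to left, \eqref{refl} gives the
following successive parameters:
\begin{equation}\label{params}
\begin{aligned}
babab:&\quad \chi\nrm^{s+\frac32},\quad \chi_j\nrm^{s+\frac12},\quad
\chi^2\nrm^{2s},\quad \chi_j\nrm^{s-\frac12},\quad \chi\nrm^{s-\frac32};\\
a_iba_{i'}b:&\quad \chi\nrm^{s+\frac32},\quad
\chi_j\nrm^{s+\frac12}\ (j\ne i),\quad \chi\nrm^{s-\frac12},\quad
\chi^2\nrm^{2s}.
\end{aligned}
\end{equation}
Put $e_J=\sum_{j\in J}d(\chi_j)$ and
\begin{gather*}
c_1=c_F(s+\tfrac32,\chi),\qquad
c_{2,J}=\prod_{j\in J}c_{E_j}(s+\tfrac12,\chi_j),\qquad
c_{3,J}=\prod_{j\in J}c_{E_j}(s-\tfrac12,\chi_j),\\
c_4=c_F(s-\tfrac32,\chi),\qquad c_5=c_F(2s,\chi^2),
\end{gather*}
omitting $J$ when it is $\{1,\dots,r\}$. The next table lists $c(w,s)$, the
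coordinates of $\Real(w\chi_s)$ for real $s$, and the orders of $c(w,s)$
given by (R3).

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
row & $w$ & $c(w,s)$ & $x_j$ & $y$ & order at $\frac12$ & at $\frac32$\\ \hline
1 & $1$ & $1$ & $s-\frac12$ & $2s$ & $0$ & $0$\\ \hline
2 & $a_Jb$ & $c_1c_{2,J}$ & $-1$ on $J$, else $s-\frac12$ & $s-\frac32$ & $e_J$ & $0$\\ \hline
3 & $ba_{i'}b$ & $c_1c_{2,i'}c_{3,\{i\}}$ & $s-\frac12$ at $i$, else $-1$ & $-1$ & $e_{i'}$ & $d(\chi)$\\ \hline
4 & $a_iba_{i'}b$ & $c_1c_{2,i'}c_{3,\{i\}}c_5$ & $-s-\frac12$ at $i$, else $-1$ & $-1$ & $e_{i'}+d(\chi^2)$ & $d(\chi)$\\ \hline
5 & $a_Jbab$ & $c_1c_2c_{3,J}c_5$ & $-s-\frac12$ on $J$, else $-1$ & $-s-\frac32$ & $e+d(\chi^2)$ & $e_J$\\ \hline
6 & $babab$ & $c_1c_2c_3c_4c_5$ & $-s-\frac12$ & $-2s$ & $e+d(\chi^2)-d(\chi)$ & $e$\\ \hline
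\end{tabular}
\end{center}

The table lists all of $W^P$. Indeed, the coefficient of $s$ in each
parameter in \eqref{params} is positive, so each letter inverts one more root
of $U$. The words are thus reduced and lie in $W^P$. They are distinct, as
their coordinates show. For $r=1,2,3$ there are $6,12,24$ of them, which is
$|W|/2^r$ for $W$ of type $G_2,B_3,D_4$.

\subsection{Poles of the Individual Terms}

\begin{Lem}\label{scalar}
For $w\in W^P$, the poles of $c(w,s)$ in $\Real(s)\geq0$ lie in
$\{\frac12,\frac32,\frac52\}$.
\end{Lem}

\begin{proof}
The only other pole of a numerator is that of $\Lambda_F(2s,\chi^2)$ at
$s=0$, where $c_5$ is holomorphic. The only denominators with zeros in the
half-plane are those of $c_{3,J}$ and $c_4$. In rows 5 and 6, the denominator
of $c_{3,J}$ cancels against the numerator of $c_{2,J}$.

For the other denominators, let $E'=\prod E'_j$ be \'etale of degree $2$ or
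$3$. Its permutation representation is $1\oplus\rho$, where $\rho$ is a sum
of characters or is induced from a character of a quadratic extension. Up to
an exponential factor,
$\prod_j\Lambda_{E'_j}(z,\chi\circ\Nm)/\Lambda_F(z,\chi)$ is therefore a
product of Hecke $L$-functions, and is holomorphic in $0<\Real z<1$. Apply
this with $E'=\prod_{j\ne i}E_j$ and $z=s+\frac12$ in rows 3 and 4, and with
$E'=E$ and $z=s-\frac12$ in row 6.
\end{proof}

\begin{Lem}\label{local}
Let $w\in W^P$ and $\Real(s_0)\ge0$. The order of $\cM(w)f_s$ at $s_0$ is at
most that of $c(w,s)$. The function $\cM(w)f_s(1)$ has exactly this order
\begin{enumerate}
\item for the spherical section, if $\chi$ is everywhere unramified;
\item for some section, if all the parameters of $w$ have positive real part
at $s_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We show that $\cN_v(w)$ is holomorphic at $s_0$. By (R1) and \eqref{params},
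only the last operator in $\cN_v(babab)$ can have a pole. This pole is
simple, and occurs only if $\chi_v\nrm^{s_0-1/2}=1$. In that case the last
three operators $\cN_v(b),\cN_v(a),\cN_v(b)$ have parameters
$\nrm,\,1,\,\nrm^{-1}$ at $s_0$ (compare \cite[Section 5.1]{Seg18}). By (R2),
the first produces functions left invariant under $\iota_\beta(SL_2(F_v))$,
and the second is the identity. The residue of the third kills such
functions, because the constant function on $SL_2(F_v)$ is the value at
$z=-1$ of the spherical section, on which $\cN_v$ is holomorphic. So the
composite has no pole.

Assertion (1) follows from (R1). In (2), the local normalizing factors are
finite and non-zero, and $\cM_v(w)f(w)$ is the absolutely convergent integral
of $f$ over a closed subgroup of the opposite radical $U^-(F_v)$. It is
non-zero if $f$ is supported in the open cell $PU^-$ and restricts on $U^-$
to a non-negative bump function with $f(1)>0$. At Archimedean places we
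approximate $f$ by $\bK_v$-finite vectors. Thus $\cN_v(w)\ne0$ on
$I_v(\chi_v,s_0)$, and after translating by $\bK_v$ we have
$\cN_v(w)f(1)\neq0$.
\end{proof}

\section{Proof of the Theorem}

By \eqref{CT} and Lemmas \ref{scalar} and \ref{local}, only the points
$\frac12,\frac32,\frac52$ remain. Terms of \eqref{CT} with different
characters $w\chi_{s_0}$ cannot cancel. Call $w\in W^P$ \emph{isolated} at
$s_0$ if no other element of $W^P$ gives the same character. The pole of an
isolated term survives in the sum.

Cancellation will come from \eqref{minus} and from the following proposition,
which is proved in Section~\ref{s:radon}. Put $\mu=(-1,\dots,-1;-1)$. The
condition $\Real\nu=\mu$ means that $|\nu_0|=\nrm$ and $|\nu_j|=\nrm^{-1}$
for $1\le j\le r$.

\begin{Prop}\label{key}
Let $\varphi$ be an automorphic form on $H(\A)$. Suppose that every exponent
$\nu$ of $\varphi$ satisfies $\Real\nu=\mu$ and $\nu_0=\omega\nrm$ for some
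$\omega$ of finite order. Then, for each $\omega$ that occurs, there is a
place $v$ of $F$ such that $\omega_v=1$ and $E_v=E\otimes_FF_v$ is a field.
\end{Prop}

\subsection{The Point $s=\frac52$}

By (R3), only $c_4$ can have a pole here, and its order is $d(\chi)$. This
factor occurs in row 6 alone. For $\chi=1$ the spherical section attains the
pole.

\subsection{The Point $s=\frac32$}

The table shows that the $\Real(w\chi_{3/2})$ are distinct, except for the
pair $abab$, $babab$. The letter $b$ joining these two has parameter $\chi$.

If $\chi\ne1$, every $w$ is isolated, by \eqref{fixed}. The largest order in
the table is $e$, and it occurs for $abab$.

If $\chi=1$, then $e=r$. By \eqref{minus}, the leading coefficients of the
terms $abab$ and $babab$ cancel, so their sum has order at most $r-1$. So do
all the other terms, since rows 3 and 4 are absent when $r=1$. An element
$a_Jbab$ with $|J|=r-1$ is isolated and has order $r-1$.

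The parameters in row 5 have positive real part at $\frac32$. By
Lemma~\ref{local}, the order $e-d(\chi)$ is attained in both cases, and it is
attained by the spherical section when $\chi$ is everywhere unramified.

\subsection{The Point $s=\frac12$: The Upper Bound}\label{ss:upper}

Put $\eps=s-\frac12$. Split \eqref{CT} as $C_1+C_2+C_3$ according to
$\Real(w\chi_{1/2})$:
\begin{itemize}
\item $C_1$ is the sum over row 5, where the real part is $(-1,\dots,-1;-2)$;
\item $C_2$ is the sum over rows 1 and 3 and the $a_Jb\neq ab$, where some
$x_j$ is $0$;
\item $C_3$ is the sum over $ab$ and rows 4 and 6, where the real part is
$\mu$.
\end{itemize}

Consider $C_1$ first. Let $t\in T(\A)$, $t_j=\alpha_j(t)$ and $k\in\bK$. The
$a_j$ commute and have parameters $\chi_j\nrm^\eps$, so
\begin{equation}\label{product}
C_1(tk)=(\delta_B^{1/2}\cdot bab\chi_s)(t)\,
\Bigl[\,\prod_{j=1}^r\bigl(1+\chi_j(t_j)^{-1}|t_j|^{-\eps}\cM(a_j)\bigr)\,
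\cM(bab)f_s\Bigr](k),
\end{equation}
where the operators act on restrictions to $\bK$. Each factor in the product
is holomorphic at $\eps=0$. The $e$ factors with $\chi_j=1$ vanish there, by
\eqref{minus}. Since $c(bab,s)$ has order $e+d(\chi^2)$, the order of $C_1$
is at most $d(\chi^2)$.

The same bound holds for $C_2$. If $r=1$ or $e=0$, its terms are holomorphic.
Otherwise $\chi$ is $1$ or $\chi_K$, and $d(\chi^2)=1$. A term of $C_2$ then
has order at most one, unless $r=3$, $\chi=1$ and $w$ is $a_{i'}b$ or
$ba_{i'}b$. For each $i$, the double poles of these two terms cancel by
\eqref{minus}.

Now suppose that $\cE$ has order greater than $d(\chi^2)$. The constant term
of a non-zero leading coefficient is then non-zero and comes from $C_3$
alone. Proposition~\ref{key} applies to it, and shows first that $E$ is a
field. So $C_3$ consists of the terms $ab$ and $babab$, of orders at most $e$
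and $e+d(\chi^2)-d(\chi)$. One of these numbers exceeds $d(\chi^2)$, which
forces $e=1$ and $\chi\ne1$. Thus $\chi$ has order three and $E$ is its class
field. Both terms have $\nu_0=\chi^{-1}\nrm$, so the proposition gives a
place $v$ at which $\chi_v=1$ and $E_v$ is a field. But $\chi_v=1$ means that
$v$ splits in $E$, a contradiction.

\subsection{The Point $s=\frac12$: The Pole Is Attained}

Let $\chi^2=1$. It suffices to find a section for which $C_1$ has a pole.

Suppose first that $\chi$ is everywhere unramified, and take the spherical
section. In \eqref{product} take $t=\prod_j\alpha_j^\vee(u_j)$, so that
$t_j=u_j^2$. The bracket becomes
\[
c(bab,s)\prod_j\bigl(1+|t_j|^{-\eps}c_{E_j}(\eps,\chi_j)\bigr).
\]
By (R3), the $j$-th factor is $2+O(\eps)$ if $\chi_j\ne1$, and is
$\eps(\log|t_j|+\text{const})+O(\eps^2)$ if $\chi_j=1$. For suitable $u_j$
the order is therefore $(e+1)-e=1$.

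For general $\chi$, Lemma~\ref{local}(2) gives a section $f_s$ such that
$\cM(bab)f_s(1)$ has order $e+1$. Since $\theta$ is a root, the inducing
character extends to the parabolic subgroup of the adjoint group
$H^{\mathrm{ad}}$. The two groups have the same flag variety, so $f_s$
extends to a section on $H^{\mathrm{ad}}(\A)$. Translate it on the right by a
finite adelic point $t$ of the torus $T^{\mathrm{ad}}$, and pull it back to
$H(\A)$. This gives the holomorphic section
\[
f^t_s(g)=\chi(\theta(t))\,|\theta(t)|^{s+\frac52}f_s(t^{-1}gt).
\]
The intertwining integrals on the two groups are the same. Hence the value
$C_1(1)$ for $f_s^t$ is the right side of \eqref{product}, with $k=1$ and
with this $t$. The simple roots are coordinates on $T^{\mathrm{ad}}$, so the
$t_j$ are now arbitrary finite ideles.

Let $X_j=\log|t_j|$ if $\chi_j=1$, and $X_j=\chi_j(t_j)$ otherwise. The
$j$-th factor in \eqref{product} is $\eps(X_j+A_j)+O(\eps^2)$ in the first
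case and $1+X_jA_j+O(\eps)$ in the second, where the operator $A_j$ does not
depend on $t$. The residue of the bracket is thus a polynomial of degree at
most one in each $X_j$. Its coefficient of $\prod_{\chi_j=1}X_j$ is the
leading coefficient of $\cM(bab)f_s(1)$, which is non-zero. The $X_j$ vary
independently and each takes at least two values, so the residue is non-zero
for some $t$.

\subsection{Square Integrability}

We must decide when a non-negative exponent contributes to the leading
coefficient.

At $s=\frac52$ the only exponent is that of row 6, which is negative.

At $s=\frac32$ the non-negative exponents are those of rows 1, 2 and 3, and
rows 1 and 2 are holomorphic. The terms of row 3 are isolated, and have a
pole, which is simple, exactly when $\chi=1$. They contribute if and only if
$\chi=1$ and $r-1=1$, that is, $E=F\times K$.

At $s=\frac12$ the non-negative exponents are those of $C_2$, which is
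holomorphic unless $r\ge2$ and $e\ge1$. These are the cases listed in the
theorem, and in each of them $C_2$ has a pole. If $\chi=1$, the element
$a_ib$ is isolated by its real part and has order one. If $\chi=\chi_K$ and
$E_j=K$, the element $a_jb$ has order one and shares its real part only with
$ba_jb$. It is isolated by \eqref{fixed}, because its $\nu_0$ is $\chi_K$. In
both cases Lemma~\ref{local}(2) applies.

This proves Theorem~\ref{main}, given Proposition~\ref{key}. \qed

\section{Automorphic Forms with the Single Real Exponent $\mu$}\label{s:radon}

\subsection{A Local Intertwining Operator as a Radon Transform}

\begin{Lem}\label{radon}
Let $\omega_v$ be a character of $F_v^\times$ of finite order. If
$\omega_v\ne1$, or if $E_v$ is not a field, then $\cN_v(b)$ is injective on
$I_v(\omega_v,-\frac12)$.
\end{Lem}

\begin{proof}
The parameter is $\omega_v\nrm$, so (R2) settles the case $\omega_v\ne1$.
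Let $\omega_v=1$, and suppose that $E_v$ is not a field. Then $F_v$ is a
factor of $E_v$, so an outer node of $D_4$ is defined over $F_v$. Together
with $\beta$ it generates a subgroup $SL_3(F_v)$, in which we let $\beta$
correspond to the lower right block.

Let $h\in I_v(1,-\frac12)$ be killed by $\cN_v(b)$, hence by $\cM_v(b)$, and
fix $g\in H(F_v)$. The function $x\mapsto h(xg)$ on $SL_3(F_v)$ is left
invariant under the upper left $SL_2$ and the upper unipotent matrices. It is
therefore a smooth function $\Phi$ of the last row of $x$. Equivariance under
$\beta^\vee$ gives
\[
\Phi(\lambda u)=|\lambda|^{-2}\Phi(u),\qquad
\lambda\in F_v^\times,\quad u\in F_v^3\setminus\{0\}.
\]
If $u,u'$ are the last two rows of $x$, then
$0=\cM_v(b)h(xg)=\int_{F_v}\Phi(u+\lambda u')\,d\lambda$. Every linearly
independent pair $u,u'$ arises in this way. So the function
$\Psi(p)=\Phi(p,1)$ on $F_v^2$ has integral zero along every affine line.

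For $q\in F_v^2$, the difference $\Psi_q(p)=\Psi(p+q)-\Psi(p)$ is integrable.
For finite $v$ it has compact support, since $\Phi$ is homogeneous and
uniformly locally constant on the unit sphere. For Archimedean $v$, put
$m=\dim_\R F_v^2$. The first derivatives of $\Phi$ are homogeneous of degree
$-m-1$, so $\Psi_q(p)=O(\|p\|^{-m-1})$.

Integrating first along the lines $\xi\cdot p=\text{const}$, we see that the
Fourier transform of $\Psi_q$ vanishes at every $\xi\neq0$. Thus $\Psi_q=0$
for all $q$, and $\Psi$ is constant. It tends to zero at infinity, so
$h(g)=\Psi(0)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{ss:global}

Let $\iota$ be $\iota_\beta$ or one of the $\iota_j$, and let $g\in H(\A)$.
The function $x\mapsto\varphi_B(\iota(x)g)$ is the constant term of an
automorphic form on $SL_2$. That form is $x\mapsto\varphi_Q(\iota(x)g)$,
where $Q$ is the parabolic subgroup generated by $B$ and the image of
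$\iota$.

For $\iota=\iota_j$ its exponents have real part $-1$. By (R4), $\varphi_B$
is left invariant under $SL_2(\A_E)\subset M(\A)$. Define
$\ell(pk)=\log|\theta(p)|$ for $p\in P(\A)$ and $k\in\bK$. We then have a
finite expansion
\[
\varphi_B=\sum_\omega\sum_{m=0}^{m_\omega}h_{\omega,m}\,\ell^m,\qquad
h_{\omega,m}\in I(\omega,-\tfrac12),\quad h_{\omega,m_\omega}\ne0 .
\]
Equivalently, $\varphi_B=\Res_{\eps=0}\sum_\omega h_\omega(\eps)$, where
\[
h_\omega(\eps)=e^{\eps\ell}\sum_m m!\,\eps^{-m-1}h_{\omega,m}
\ \in\ I(\omega,-\tfrac12+\eps).
\]

Now take $\iota=\iota_\beta$ and fix $k\in\bK$. The function
$x\mapsto h_\omega(\eps)(\iota(x)k)$ is a meromorphic section for $SL_2(\A)$
with parameter $\omega\nrm^{1+\eps}$. Form its Eisenstein series on $SL_2$,
sum over $\omega$, take the residue at $\eps=0$, and subtract
$\varphi_Q(\iota(x)k)$. The result is an automorphic form on $SL_2(\A)$ with
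constant term
\[
R(x)=\sum_\omega\Res_{\eps=0}\bigl[\cM(b)h_\omega(\eps)\bigr](\iota(x)k).
\]
Its exponents are among the $\omega^{-1}\nrm^{-1}$, so $R$ is constant by
(R4). On the other hand,
\[
R\bigl(\operatorname{diag}(u,u^{-1})\bigr)
=\sum_\omega\omega(u)^{-1}\Res_{\eps=0}
\Bigl(|u|^{-\eps}\,c_F(1+\eps,\omega)\,\bigl[\cN(b)h_\omega(\eps)\bigr](k)\Bigr),
\]
where $\cN(b)=\bigotimes_v\cN_v(b)$ is holomorphic at $\eps=0$. The factor
$c_F(1+\eps,\omega)$ has order exactly $d(\omega)$. Hence the function
\[
\omega(u)^{-1}(\log|u|)^{m_\omega+d(\omega)}
\]
occurs in $R$ with coefficient a non-zero multiple of
$\cN(b)h_{\omega,m_\omega}(k)$. This function is not constant, whether or not
$\omega$ is trivial. The functions $\omega(u)^{-1}(\log|u|)^m$ are linearly
independent, so the coefficient vanishes.

Since $k$ was arbitrary, $\cN(b)$ kills the non-zero vector
$h_{\omega,m_\omega}\in I(\omega,-\frac12)$. Some local factor $\cN_v(b)$ is
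therefore not injective on $I_v(\omega_v,-\frac12)$. By Lemma~\ref{radon},
$\omega_v=1$ and $E_v$ is a field. \qed

\begin{Remark}
We have not used the Archimedean hypothesis \cite[Conjecture 1]{Seg18}, but
it too follows from Lemma~\ref{radon}. For $v\mid\infty$ the algebra $E_v$ is
never a field, so $\cN_v(b)$ embeds $I_v(1,-\frac12)$ in the principal series
with $\nu_0=\nrm^{-1}$ and $\nu_j=1$. Dually, $I_v(1,\frac12)$ is a quotient
of a spherical principal series whose parameter lies in the closed positive
chamber. By Kostant's theorem \cite{Kos69}, such a principal series is
generated by its spherical vector.
\end{Remark}

\end{document}
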